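# Neighborly embeddings of manifolds in linear dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perles asked for the least dimension $d(k,n)$ of a Euclidean space containing a $k$-neighborly $n$-manifold. The best known upper bound was $2k(k-1)n$, due to Kalai and Wigderson. We prove that every smooth $n$-manifold has a smooth $k$-neighborly embedding in $\mathbb R^{(3n+1)k}$. Hence $d(k,n)=\Theta(kn)$, and $d(k,n)$ is determined within a factor of 3 for all $k$ and $n$. If the faces spanned by $k$ points are not required to be exposed, then dimension $2k(n+1)$ suffices for every compact metric space of dimension $n$. This value is optimal for every $k$ and $n$.

## 1. Introduction

A continuous map $F:X\to\mathbb R^N$ is **$k$-neighborly** if for every nonempty $S\subseteq X$ with $|S|\le k$ there is an affine function $\ell$ such that $\ell\circ F$ vanishes on $S$ and is positive on $X\setminus S$. For infinite $X$ it suffices to require this when $|S|=k$, since such functions can be added. The basic example is the moment curve $t\mapsto(t,t^2,\dots,t^{2k})$, which gives the cyclic polytopes.

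Perles asked (Oberwolfach, 1982; see [KW]) for the least $N=d(k,n)$ such that some $n$-manifold has a $k$-neighborly embedding in $\mathbb R^N$. By restricting to a chart, one may take the manifold to be $\mathbb R^n$. Vassiliev [Va] formulates the problem for the least $N$ that works for every connected smooth $n$-manifold. We call this number $D(k,n)$.

Throughout, $k\ge1$, and manifolds are Hausdorff, second countable, without boundary and of positive dimension. We write $\alpha(m)$ for the number of ones in the binary expansion of $m$.

### Previous results

Kalai and Wigderson [KW] proved
$$d(k,n)\le 2k(k-1)n,$$
while a dimension count gives $d(k,n)\ge(n+1)k$. Leroux and Rademacher [LR, §4.5] restate the problem and obtain a linear bound for a weaker notion that concerns only generic finite point sets. I know of no improvement of the Kalai–Wigderson bound for Perles' problem itself.

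For $n$ a power of two, Vassiliev [Va, Theorem 1] proved the lower bound $2kn-(n-1)\alpha(k)$ under an additional stability assumption. Thus the known lower bounds were linear in $k$ and the upper bound was quadratic.

### New results

**Theorem 1.** Every smooth $n$-manifold has a proper smooth $k$-neighborly embedding in $\mathbb R^{(3n+1)k}$. Moreover,
$$(n+1)k\le d(k,n)\le(3n+1)k,\qquad (2n+1-\alpha(n))k\le D(k,n)\le(3n+1)k .$$

The lower bounds hold for continuous maps. So Theorem 1 settles the order of growth in both formulations of Perles' problem, for smooth and for topological embeddings. The upper bound is smaller than $2k(k-1)n$ whenever $k\ge3$ and $n\ge2$.

For a slightly weaker property we obtain the exact dimension. Call a continuous map $F:X\to\mathbb R^N$ **$k$-facial** if
$$\int F\,d\mu=\int F\,d\nu\quad\Longrightarrow\quad\mu=\nu$$
whenever $\mu$ is a probability measure supported on at most $k$ points and $\nu$ is any compactly supported Borel probability measure. Such a map is injective. Any $k$ points of its image span a simplex that is a face of $\operatorname{conv}F(X)$, though possibly not an exposed face.

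**Theorem 2.**

1. Every compact metric space of covering dimension at most $n$ has a $k$-facial embedding in $\mathbb R^{2k(n+1)}$.
2. Every smooth $n$-manifold has a proper smooth $k$-facial embedding in $\mathbb R^{2k(n+1)}$.
3. For every $k\ge1$ and $n\ge0$, some compact $n$-dimensional polyhedron has no $k$-facial map to $\mathbb R^{2k(n+1)-1}$.

For $n=0$ this is the dimension $2k$ of cyclic polytopes. For $k=1$ it is the dimension $2n+2$ obtained from the Menger–Nöbeling embedding in the sphere $S^{2n+1}$.

A linear bound also holds for neighborly embeddings of general compact spaces.

**Theorem 3.** Every compact metric space of covering dimension at most $n$ has a $k$-neighborly embedding in $\mathbb R^{(2k-1)(2n+1)+1}$.

### Method

Our construction resembles one in the work of Eftekhari, Bendory and Tang [EBT] on super-resolution of images. They build multivariate nonnegative certificates from univariate nonnegative polynomials with prescribed zeros. In [EBT, §4.2] they observe that a sum $q_1(t)+q_2(s)$ of such polynomials has unwanted zeros on a grid, and that a rank condition on the grid makes these zeros harmless. They obtain the rank condition from a full tensor product. Reduction to the moment curve also underlies [KW].

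We use $n+1$ generic nonlinear functions rather than coordinates and give each summand a generic positive weight. The grid then has at most $(n+1)k$ points, and the rank condition holds without any products. This gives the embeddings in Theorem 2. For Theorem 1 the unwanted zeros must actually be removed. A count in jet space shows that $(n-1)k$ further functions suffice for this.

## 2. The function system

Let $\varphi_0,\dots,\varphi_n$, $w_0,\dots,w_n$ and $\psi_1,\dots,\psi_L$ be continuous real functions on a metrizable space $X$, with all $w_j>0$. We allow $L=0$. Put
$$V_0=\operatorname{span}\bigl(\{w_j\varphi_j^{\,i}:0\le j\le n,\ 0\le i\le 2k-1\}\cup\{\psi_1,\dots,\psi_L\}\bigr),$$
$$\Theta=\sum_{j=0}^n w_j\varphi_j^{2k},\qquad V=V_0+\mathbb R\,\Theta .$$
We have listed $2k(n+1)+L+1$ spanning functions of $V$, one of which is $w_0$. Divide the others by $w_0$ and use the quotients as the coordinates of a map
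$$F:X\to\mathbb R^{2k(n+1)+L}.\tag{1}$$
For every $f\in V$, the quotient $f/w_0$ is an affine function of $F$.

For a nonempty set $S\subseteq X$ with $|S|\le k$, define
$$q_j(t)=(1+t^2)^{k-|\varphi_j(S)|}\prod_{\tau\in\varphi_j(S)}(t-\tau)^2,\qquad Q_S=\sum_j w_j\,q_j(\varphi_j).\tag{2}$$
Each $q_j$ is monic of degree $2k$, so $Q_S\in\Theta+V_0\subseteq V$. Also $q_j\ge0$, and $q_j''>0$ at each real zero of $q_j$. The function $Q_S$ is nonnegative, with zero set
$$Z(S)=\{x\in X:\varphi_j(x)\in\varphi_j(S)\text{ for all }j\}\supseteq S .$$

**Lemma 4.** Suppose that for every such $S$ the set $Z(S)$ is finite and no nonzero signed measure on $Z(S)$ annihilates $V_0$. Then $F$ is $k$-facial.

*Proof.* Let $\mu,\nu$ be as in the definition, with $\int F\,d\mu=\int F\,d\nu$, and let $S=\operatorname{supp}\mu$. The signed measure $(\nu-\mu)/w_0$ annihilates $V$. Testing it against $Q_S$ shows that $\nu$ is supported on $Z(S)$. The hypothesis now gives $\nu=\mu$. ∎

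We use the following standard form of general position.

**Lemma 5.** Let $\Omega$ be open in a finite-dimensional affine space. Let $Y$ be a smooth manifold of dimension less than $c$, where dimension zero is allowed. Let $G:Y\times\Omega\to\mathbb R^c$ be smooth, with everywhere surjective derivative in the $\Omega$ variable. Then for almost every $\omega\in\Omega$, the map $G(\cdot,\omega)$ has no zero.

*Proof.* The set $G^{-1}(0)$ is empty or is a manifold of dimension less than $\dim\Omega$. Its projection to $\Omega$ therefore has measure zero. ∎

## 3. General position on a manifold

Let $M$ be a smooth $n$-manifold with a fixed countable atlas. Gradients and Hessians are taken in charts of this atlas.

Given smooth functions $\varphi_0,\dots,\varphi_n$, call a functional $\lambda=\lambda_1+\dots+\lambda_p$ **admissible** if $p\ge1$ and there are distinct points $x_1,\dots,x_p$ with
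$$\lambda_a(f)=c_af(x_a)+D_af,\qquad D_af=\xi_a\cdot\nabla f(x_a)+\operatorname{tr}\bigl(B_a\nabla^2f(x_a)\bigr).$$
Here $c_a\in\mathbb R$, $\xi_a\in\mathbb R^n$, and $B_a$ is a symmetric matrix. We require $(c_a,\xi_a,B_a)\ne0$ and
$$B_a\nabla\varphi_j(x_a)=0\quad\text{for all }a,j.\tag{3}$$
Write
$$A(\lambda)=\{x_1,\dots,x_p\},\qquad T(\lambda)=\{x_a:(\xi_a,B_a)\ne0\}.$$
Set $p_0=(n+1)k+1$.

**Proposition 6.** For every $L\ge0$ there are smooth functions $\varphi_j,w_j,\psi_l$ on $M$ with the following properties.

**(a)** The function $\varphi_0$ is proper. All the other functions are bounded, and $\inf w_j>0$ for every $j$.

**(b)** Every $A\subseteq M$ with $|A|\le p_0$ satisfies $\sum_j|\varphi_j(A)|\ge|A|$.

**(c)** An admissible functional $\lambda$ does not annihilate $V_0$ if $A=A(\lambda)$ and $T=T(\lambda)$ satisfy
$$|A|\le p_0,\qquad \max_j|\varphi_j(A)|\le k,\qquad n|T|-\sum_j|\varphi_j(T)|\le L.\tag{4}$$

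*Proof.*

**Step 1: the parameter space.** Choose a smooth embedding $e$ of $M$ in a Euclidean space, with bounded image. Let $\mathcal E$ be the finite-dimensional space of functions on $M$ that are polynomials of degree at most $3p_0$ in $e$. These functions are bounded.

They also realize arbitrary 2-jets at any $p\le p_0$ distinct points $x_1,\dots,x_p$. To see this, fix $a$. For each $b\ne a$, choose an affine function $\ell_b$ of $e$ that vanishes at $x_b$ but not at $x_a$. Multiplying $\prod_{b\ne a}\ell_b^3$ by polynomials of degree at most two in $e$ produces every 2-jet at $x_a$, and the zero 2-jet at the other points.

Fix a smooth proper function $\rho\ge0$ on $M$. Let $\Omega$ consist of all choices
$$\varphi_0\in\rho+\mathcal E,\qquad \varphi_1,\dots,\varphi_n,\ w_0,\dots,w_n,\ \psi_1,\dots,\psi_L\in\mathcal E,\qquad \inf w_j>0 .$$
This is a nonempty open subset of a finite-dimensional affine space, and all its elements satisfy (a). We show that almost all of them satisfy (b) and (c).

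**Step 2: proof of (b).** Fix $p\le p_0$ and partitions $\mathcal P_0,\dots,\mathcal P_n$ of $\{1,\dots,p\}$. Let $v_j$ be the number of classes of $\mathcal P_j$. For distinct points $x_1,\dots,x_p$, consider the equations
$$\varphi_j(x_a)-\varphi_j(x_{\min I})=0\qquad(0\le j\le n,\ \ I\in\mathcal P_j,\ \ a\in I\setminus\{\min I\}).\tag{E1}$$
There are $(n+1)p-\sum_jv_j$ of them, and their derivative in $\Omega$ is surjective. If $\sum_jv_j<p$, their number exceeds $np$, the dimension of the space of $p$-tuples. By Lemma 5 they then have no solution for almost every parameter. There are finitely many choices of $p$ and of the partitions, so (b) holds almost everywhere.

**Step 3: the equations forced by a failure of (c).** Suppose that an admissible $\lambda$ satisfies (4) and annihilates $V_0$. Identify $T$ with a subset of $\{1,\dots,p\}$. Let $\mathcal P_j$ partition the indices according to the value $\varphi_j(x_a)$. It has $v_j=|\varphi_j(A)|$ classes, of which $t_j=|\varphi_j(T)|$ meet $T$. The equations (E1) hold.

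Let $r_a=\operatorname{rank}B_a$ and $r=\sum_ar_a$. Write
$$B_a=\sum_{i=1}^{r_a}\epsilon_{ai}\,\eta_{ai}\eta_{ai}^{\mathsf T},$$
where $\epsilon_{ai}=\pm1$ and, for each $a$, the vectors $\eta_{ai}\in\mathbb R^n$ are linearly independent. Condition (3) becomes
$$\eta_{ai}\cdot\nabla\varphi_j(x_a)=0\qquad\text{for all }a,i,j.\tag{E2}$$

For a polynomial $g$, the chain rule and (3) give
$$\lambda_a\bigl(w_j\,g(\varphi_j)\bigr)=g(\varphi_j(x_a))\,\lambda_a(w_j)+g'(\varphi_j(x_a))\,w_j(x_a)\,D_a\varphi_j .$$
Since $v_j\le k$, a polynomial of degree at most $2k-1$ can have arbitrary values and first derivatives on $\varphi_j(A)$. As $\lambda$ annihilates $V_0$, it follows that
$$\sum_{a\in I}\lambda_a(w_j)=0\qquad(0\le j\le n,\ \ I\in\mathcal P_j),\tag{E3}$$
$$\sum_{a\in I}w_j(x_a)\,D_a\varphi_j=0\qquad(0\le j\le n,\ \ I\in\mathcal P_j,\ \ I\cap T\ne\emptyset),\tag{E4}$$
$$\lambda(\psi_l)=0\qquad(1\le l\le L).\tag{E5}$$

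**Step 4: counting.** Fix the discrete data: $p$, $T$, the partitions, the ranks $r_a$, the signs, and a chart for each point. There are countably many choices.

Multiplying $\lambda$ by $s>0$ replaces $(c,\xi,\eta)$ by $(sc,s\xi,\sqrt s\,\eta)$. We may therefore assume that $(c,\xi,\eta)$ has Euclidean norm one. The variables are the points $x_a$, the numbers $c_a$, the vectors $\xi_a$ for $a\in T$, and the vectors $\eta_{ai}$. Besides the normalization, they satisfy these open conditions:

- the points are distinct and lie in the chosen charts;
- for each $a$, the vectors $\eta_{ai}$ are independent;
- $c_a\ne0$ if $a\notin T$;
- $\xi_a\ne0$ if $a\in T$ and $r_a=0$.

Thus the variables range over a manifold $Y$, which does not depend on the parameter in $\Omega$, with
$$\dim Y=np+p+n|T|+nr-1 .$$
The number of equations (E1)–(E5) is
$$\sum_j(p-v_j)+(n+1)r+\sum_jv_j+\sum_jt_j+L=(n+1)p+(n+1)r+\sum_jt_j+L .$$
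By (4) we have $\sum_jt_j+L\ge n|T|$, so this number exceeds $\dim Y$.

**Step 5: independence of the equations.** We check that the left sides of (E1)–(E5) have surjective derivative in $\Omega$ at every point of $Y\times\Omega$. By Step 1, the 2-jets of all the functions at all the points can be varied independently.

Each $\lambda_a$ is a nonzero functional on 2-jets, and the classes of each partition are disjoint. So varying the $w_j$ and the $\psi_l$ produces any desired variation of (E3) and (E5). These two groups of equations do not involve the $\varphi_j$. It remains to show that varying $\varphi_j$ alone produces any desired variation of the equations (E1), (E2), (E4) with index $j$.

First vary the values of $\varphi_j$ to control (E1). Next vary its gradients at the points with $r_a>0$ to control (E2). This is possible because the $\eta_{ai}$ are independent for each $a$. Finally, in each class $I\in\mathcal P_j$ that meets $T$, select one $a\in I\cap T$.

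- If $r_a>0$, vary the Hessian of $\varphi_j$ at $x_a$.
- If $r_a=0$, then $\xi_a\ne0$, and we vary the gradient of $\varphi_j$ at $x_a$.

Since $w_j(x_a)>0$, this changes the equation (E4) for $I$ by any desired amount. It changes no other equation.

Lemma 5 now applies to each choice of discrete data. Hence (c) fails only on a countable union of null sets. ∎

## 4. The embeddings of manifolds

Take functions as in Proposition 6, and let $F$ be the map (1). Let $S$ be nonempty with $|S|\le k$. Every finite $A\subseteq Z(S)$ satisfies $\sum_j|\varphi_j(A)|\le(n+1)k$. By (b), $Z(S)$ cannot contain $p_0$ points, so
$$|Z(S)|\le(n+1)k.\tag{5}$$
In particular, every admissible functional supported in $Z(S)$ satisfies the first two conditions in (4).

### Proof of Theorem 2(2)

The following argument works for every $L\ge0$. A nonzero signed measure on $Z(S)$ is an admissible functional with $T=\emptyset$. By (c) it does not annihilate $V_0$. Lemma 4 shows that $F$ is $k$-facial, and in particular injective.

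A nonzero functional $f\mapsto cf(x)+\xi\cdot\nabla f(x)$ is admissible and satisfies (4), because the left side of the last inequality is $0$ or $-1$. Hence $V_0$ realizes every 1-jet at $x$. So does $V_0/w_0$, and therefore $F$ is an immersion.

One coordinate of $F$ is $\varphi_0$, so $F$ is proper. Thus $F$ is a proper smooth embedding. Taking $L=0$ proves Theorem 2(2). ∎

### Proof of the upper bound in Theorem 1

Take $L=(n-1)k$. Then $F$ is a proper smooth embedding in $\mathbb R^{(3n+1)k}$. Fix $S$ and write $Z=Z(S)$ and $Q=Q_S$. We must find $f\in V$ that vanishes on $S$ and is positive elsewhere.

**Interpolation.** Choose a chart at each point of $Z$. For $s\in S$ put
$$K_s=\{u\in\mathbb R^n:u\cdot\nabla\varphi_j(s)=0\text{ for all }j\}.$$
Consider the linear map
$$V_0\longrightarrow\mathbb R^Z\oplus\bigoplus_{s\in S}\bigl(\mathbb R^n\oplus\operatorname{Sym}^2K_s^*\bigr),\qquad H\longmapsto\Bigl(H|_Z,\ \bigl(\nabla H(s),\ \nabla^2H(s)|_{K_s}\bigr)_{s\in S}\Bigr).$$
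We claim that it is onto. Otherwise a nonzero functional on the target annihilates its image. A functional on $\operatorname{Sym}^2K_s^*$ is given by a symmetric matrix with range in $K_s$, and such a matrix satisfies (3). So we obtain an admissible $\lambda$ that annihilates $V_0$, with $A(\lambda)\subseteq Z$ and $T=T(\lambda)\subseteq S$. By (b),
$$n|T|-\sum_j|\varphi_j(T)|\le(n-1)|T|\le L .$$
This contradicts (c) and proves the claim.

Choose $H\in V_0$ such that

- $H=1$ on $Z\setminus S$;
- at each $s\in S$, we have $H(s)=0$ and $\nabla H(s)=0$, and $\nabla^2H(s)$ is positive definite on $K_s$.

**Positivity near $Z$.** At $s\in S$, the function $Q$ and its gradient vanish, and
$$\nabla^2Q(s)=\sum_jw_j(s)\,q_j''(\varphi_j(s))\,\nabla\varphi_j(s)\nabla\varphi_j(s)^{\mathsf T}.$$
This form is positive semidefinite with kernel $K_s$. The unit vectors on which $\nabla^2H(s)$ is nonpositive form a compact set disjoint from $K_s$. On that set $\nabla^2Q(s)$ is bounded below by a positive constant.

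Hence, for a sufficiently large $C_0>0$, the function $f_0=C_0Q+H$ has a positive definite Hessian at every $s\in S$. It therefore has a strict local minimum with value zero at each such $s$. Also $f_0=1$ on $Z\setminus S$. So there is an open set $U\supseteq Z$ such that $f_0>0$ on $U\setminus S$.

**Global positivity.** By (a), we can write
$$f_0=w_0\cdot(C_0q_0+h_0)(\varphi_0)+(\text{a bounded function}),\qquad \deg h_0\le2k-1 .$$
The polynomial $C_0q_0+h_0$ has even degree and a positive leading coefficient. Hence $f_0$ is bounded below on $M$.

Since $Q\ge w_0q_0(\varphi_0)$, property (a) also shows that the sublevel sets of $Q$ are compact. Thus $Q$ is bounded below by a positive constant on the closed set $M\setminus U$.

For sufficiently large $C_1>0$, the function $f=f_0+C_1Q\in V$ is therefore positive on $M\setminus S$ and zero on $S$. Since $f/w_0$ is an affine function of $F$, the embedding is $k$-neighborly. ∎

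## 5. Compact metric spaces

Let $X$ be a compact metric space of covering dimension at most $n$.

### Proof of Theorem 2(1)

We adapt the Baire category proof of the Menger–Nöbeling theorem [HW, Chapter V]. Let $\mathcal C$ be the open subset of $C(X,\mathbb R^{2n+2})$ consisting of the tuples $\omega=(\varphi_j,w_j)_{j=0}^n$ with all $w_j>0$. It is a Baire space. Given $\omega$, associate with each $x\in X$ the tuple of measures on $\mathbb R$
$$m_x=\bigl(w_j(x)\,\delta_{\varphi_j(x)}\bigr)_{j=0}^n .$$

**Claim.** For some $\omega\in\mathcal C$, the family $(m_x)_{x\in X}$ is linearly independent.

For $p\ge1$ and $\varepsilon>0$, let $\mathcal B(p,\varepsilon)$ be the set of $\omega$ for which $\sum_{a=1}^pc_am_{x_a}=0$ for some unit vector $c$ and some points $x_a$ at pairwise distance at least $\varepsilon$. The relation means that
$$\sum_ac_a\,w_j(x_a)\,g(\varphi_j(x_a))=0\quad\text{for all }j\text{ and all continuous }g .$$
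By compactness of $X$ and of the unit sphere, $\mathcal B(p,\varepsilon)$ is closed in $\mathcal C$. We show that its complement is dense.

Fix $\omega\in\mathcal C$. Take a finite open cover $(U_v)$ of $X$ by nonempty sets of diameter less than $\varepsilon$, with every point in at most $n+1$ of them. Let $(\pi_v)$ be a subordinate partition of unity. For vectors $y_v\in(\mathbb R\times\mathbb R_{>0})^{n+1}$, put
$$\omega_y=\sum_v\pi_v\,y_v\in\mathcal C .$$
If the cover is fine enough and each $y_v$ is near a value of $\omega$ on $U_v$, then $\omega_y$ is as close to $\omega$ as we wish. So it suffices to show that $\omega_y\notin\mathcal B(p,\varepsilon)$ for almost every $y$.

Suppose $\omega_y\in\mathcal B(p,\varepsilon)$. Discard the points with $c_a=0$, leaving $p'\ge1$ points. The sets $\sigma_a=\{v:\pi_v(x_a)>0\}$ are pairwise disjoint and have at most $n+1$ elements each. Partition the indices by the values of $\varphi_j$, obtaining $\mathcal P_j$. Then the equations (E1) hold, as do the equations
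$$\sum_{a\in I}c_aw_j(x_a)=0\qquad(0\le j\le n,\ \ I\in\mathcal P_j).$$
Together these are $(n+1)p'$ equations.

Fix $p'$, the sets $\sigma_a$ and the partitions. There are finitely many choices. The equations then depend only on $y$, on the unit vector $c$ with nonzero entries, and on the points $(\pi_v(x_a))_{v\in\sigma_a}$ of $p'$ open simplices. The variables other than $y$ range over a manifold of dimension at most $np'+p'-1$.

Since the $\sigma_a$ are disjoint, varying $y$ varies the vectors $\omega_y(x_a)$ arbitrarily and independently. The derivative of the equations in $y$ is therefore surjective, and Lemma 5 applies.

Thus each $\mathcal B(p,\varepsilon)$ is nowhere dense. Any $\omega$ outside $\bigcup_{p,i\ge1}\mathcal B(p,1/i)$ proves the claim.

Take such an $\omega$, and let $L=0$. The independent vectors $m_x$ with $x\in Z(S)$ lie in a space of dimension $\sum_j|\varphi_j(S)|$, so $Z(S)$ is finite. If $\sum_{x\in Z(S)}c_x\delta_x$ annihilates $V_0$, then Lagrange interpolation on each $\varphi_j(S)$ gives $\sum_xc_xm_x=0$, so $c=0$. By Lemma 4, $F:X\to\mathbb R^{2k(n+1)}$ is $k$-facial. It is an embedding because it is injective and $X$ is compact. ∎

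### Proof of Theorem 3

We use Ostrand's extension [Os] of Kolmogorov's superposition theorem. It provides continuous functions $\varphi_0,\dots,\varphi_{2n}:X\to\mathbb R$ such that every continuous function on $X$ has the form $\sum_jg_j(\varphi_j)$, with continuous $g_j$.

Let $F$ have the coordinates $\varphi_j^{\,i}$, for $0\le j\le2n$ and $1\le i\le2k-1$, together with $\sum_j\varphi_j^{2k}$. Given $S$, define $q_j$, $Q=Q_S$ and $Z=Z(S)$ as in Section 2, using these $2n+1$ functions and the weights $w_j=1$.

Every function on a finite set $A\subseteq X$ extends continuously to $X$, so it has the form $\sum_jg_j(\varphi_j)$. Thus $|A|\le\sum_j|\varphi_j(A)|$, and $Z$ is finite. Choose the $g_j$ so that $\sum_jg_j(\varphi_j)$ equals $0$ on $S$ and $1$ on $Z\setminus S$. Choose polynomials $h_j$ of degree at most $2k-1$ with $h_j=g_j$ and $h_j'=0$ on $\varphi_j(S)$.

For large $C_0$, each polynomial $C_0q_j+h_j$ has a local minimum at every point of $\varphi_j(S)$. Hence $f_0=\sum_j(C_0q_j+h_j)(\varphi_j)$ has a local minimum at every point of $Z$. Its value is $0$ on $S$ and $1$ on $Z\setminus S$. In particular, $f_0\ge0$ on a neighborhood of $Z$.

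By compactness, for large $C_1>0$ the function $f_0+C_1Q$ is zero on $S$ and positive elsewhere. It is an affine function of $F$. So $F$ is $k$-neighborly, hence injective, hence an embedding. ∎

## 6. Lower bounds

Write $\widehat F=(1,F):X\to\mathbb R^{N+1}$.

**Lemma 7.** A $k$-neighborly map is $k$-facial. If $F$ is $k$-facial, then $\widehat F$ sends any $2k+1$ or fewer distinct points to linearly independent vectors.

*Proof.* Let $F$ be $k$-neighborly. Let $\mu,\nu$ be as in the definition of $k$-facial, with equal integrals of $F$, and let $S=\operatorname{supp}\mu$. The affine function for $S$ shows that $\nu$ is supported on $S$. This finishes the case $|S|=1$. If $|S|\ge2$, the affine function for $S\setminus\{s\}$ shows that $\nu(\{s\})=\mu(\{s\})$ for each $s\in S$.

For the second statement, split a linear dependence into its positive and negative parts and normalize. This gives two probability measures with disjoint finite supports and equal integrals of $F$. One of them has at most $k$ atoms, a contradiction. ∎

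In the rest of this section, $F$ is a $k$-facial map into $\mathbb R^N$.

### Euclidean space

We recall the argument of [BRS]. Choose disjoint open balls $U_1,\dots,U_k\subset\mathbb R^n$ and a point $x_0$ outside them. By Lemma 7, the continuous map
$$U_1\times\dots\times U_k\times\mathbb R_{>0}^{k+1}\to\mathbb R^{N+1},\qquad (x_1,\dots,x_k,c_0,\dots,c_k)\mapsto\sum_{i=0}^kc_i\widehat F(x_i)$$
is injective. Invariance of domain gives $N\ge(n+1)k$.

For $n$ a power of two, Chisholm [Ch, Theorem 2] proved the following. If a continuous map $\mathbb R^n\to\mathbb R^m$ sends any $K$ distinct points to independent vectors, then $m\ge n(K-\alpha(K))+\alpha(K)$. Taking $K=2k+1$ gives
$$N\ge2kn-(n-1)\alpha(k).\tag{6}$$
This is Vassiliev's bound, without the stability assumption.

### Polyhedra: proof of Theorem 2(3)

The argument follows Flores' use of the Borsuk–Ulam theorem (see [Ma]). Let $J$ be the set of $y\in(\mathbb R^3_{\ge0})^{n+1}$ that have $\|y\|_1=1$ and at most one nonzero entry in each triple. This is the join of $n+1$ three-point sets, a polyhedron of dimension $n$. Let $X$ be the disjoint union of $k$ copies of $J$ and a point $x_0$.

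For $u\in(\mathbb R^2\times\{0\})^{n+1}\cong\mathbb R^{2n+2}$, subtract from each triple its median, obtaining $\tilde u$. The map $u\mapsto\tilde u$ is continuous and odd, and it vanishes only at $0$. The positive and negative parts $\tilde u^\pm$ have disjoint supports, and each has at most one nonzero entry in each triple. Define a signed measure on $J$ by
$$\sigma(u)=\|\tilde u^+\|_1\,\delta_{\tilde u^+/\|\tilde u^+\|_1}-\|\tilde u^-\|_1\,\delta_{\tilde u^-/\|\tilde u^-\|_1},$$
omitting any term with coefficient zero. It has at most two atoms, is odd in $u$, and is nonzero for $u\ne0$.

Let $\sigma_i(u)$ be this measure on the $i$-th copy of $J$. The map
$$\mathbb R^{2k(n+1)+1}\to\mathbb R^{N+1},\qquad(u_1,\dots,u_k,t)\mapsto t\widehat F(x_0)+\sum_{i=1}^k\int\widehat F\,d\sigma_i(u_i)$$
is odd. It is continuous because $\widehat F$ is continuous and bounded. By Lemma 7 it vanishes only at $0$. The Borsuk–Ulam theorem gives $N+1\ge2k(n+1)+1$. ∎

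### Closed connected manifolds

It remains to prove $D(k,n)\ge(2n+1-\alpha(n))k$. For $n=1$ this is the bound $(n+1)k$, so let $n\ge2$. We use the vector bundle method of Cohen and Handel [CH]. Cohomology has coefficients in $\mathbb Z/2$, and $\bar w$ denotes the dual Stiefel–Whitney class.

Let $M_0$ be the product of the spaces $\mathbb{RP}^{2^b}$, one for each term $2^b$ in the binary expansion of $n$. We have $\bar w(\mathbb{RP}^{2^b})=1+z+\dots+z^{2^b-1}$, where $z$ is the generator of first cohomology. Hence $\bar w_l(M_0)\ne0$ for $l=n-\alpha(n)$.

Remove an open ball from $M_0$ to obtain a compact manifold with boundary, $W$. Since $l<n$, the restriction $H^l(M_0)\to H^l(W)$ is injective, so $\bar w_l(W)\ne0$. Let $M$ be a connected sum of $k$ copies of $M_0$. It contains $k$ disjoint copies of $W$ and a point $x_0$ outside them.

Let $P$ be the projectivized tangent bundle of $W$. Let $\gamma$ be its tautological line bundle, and let $a\in H^1(P)$ be the first Stiefel–Whitney class of $\gamma$. By the projective bundle formula, $H^*(P)$ is free over $H^*(W)$ with basis $1,a,\dots,a^{n-1}$, and the coefficient of $a^{n-1}$ in $a^{n-1+l}$ is $\bar w_l(W)$. Thus $a^{n-1+l}\ne0$.

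Fix a Riemannian metric on $M$ and a small $\varepsilon>0$. A tangent line at $x$, spanned by a unit vector $u$, determines the unordered pair $\{\exp_x(\varepsilon u),\exp_x(-\varepsilon u)\}$. The signed measures on this pair form a bundle over $P$ isomorphic to $\mathbb R\oplus\gamma$.

A point of $P^k$ determines one such pair near each copy of $W$. Together with $x_0$, these are $2k+1$ distinct points. By Lemma 7, integration of $\widehat F$ embeds the bundle
$$\mathbb R\oplus\bigoplus_{i=1}^k(\mathbb R\oplus\gamma_i)$$
in the trivial bundle of rank $N+1$ over $P^k$. Here the subscript $i$ denotes pullback from the $i$-th factor.

A complementary bundle has rank $N-2k$ and total Stiefel–Whitney class $\prod_i(1+a_i)^{-1}$. In degree $k(n-1+l)$, this class has the nonzero Künneth component $\prod_ia_i^{\,n-1+l}$. Therefore $N-2k\ge k(n-1+l)$, that is,
$$N\ge(2n+1-\alpha(n))k.\tag{7}$$
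This completes the proof of Theorem 1. ∎

## 7. Consequences and what remains open

The bounds (6) and (7) hold for $k$-facial maps. Together with Theorem 2 they give two sharp asymptotic results.

- The least dimension in which every closed connected smooth $n$-manifold has a $k$-facial embedding is $(2+o(1))kn$ as $n\to\infty$, uniformly in $k$.
- The least dimension of a $k$-facial embedding of $\mathbb R^n$ is $(2+o(1))kn$ as $k,n\to\infty$ with $n$ a power of two.

Theorem 2 also applies to sparse recovery. The $2k(n+1)+1$ coordinates of $\widehat F$ are test functions that determine every nonnegative measure on $[0,1]^n$ supported on at most $k$ points, among all finite nonnegative measures. No separation between the points is needed. For images this is $6k+1$ measurements, whereas the tensor-product systems of [EBT] and [KR] use $(2k+1)^n$. Our test functions are specially chosen, however, while theirs model a given imaging device.

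The exact value of $d(k,n)$ remains open, as does its leading constant. In particular, I do not know whether the $(n-1)k$ functions used to expose the faces are necessary.

## References

[BRS] V. G. Boltyanskii, S. S. Ryshkov and Yu. A. Shashkin, *On k-regular imbeddings and their application to the theory of approximation of functions*, Amer. Math. Soc. Transl. (2) 28 (1963), 211–219.

[Ch] M. E. Chisholm, *k-regular mappings of $2^n$-dimensional Euclidean space*, Proc. Amer. Math. Soc. 74 (1979), 187–190.

[CH] F. R. Cohen and D. Handel, *k-regular embeddings of the plane*, Proc. Amer. Math. Soc. 72 (1978), 201–204.

[EBT] A. Eftekhari, T. Bendory and G. Tang, *Stable super-resolution of images: a theoretical study*, arXiv:1805.09513.

[HW] W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[KR] B. Kurmanbek and E. Robeva, *Multivariate super-resolution without separation*, arXiv:2210.09979.

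[KW] G. Kalai and A. Wigderson, *Neighborly embedded manifolds*, Discrete Comput. Geom. 40 (2008), 319–324.

[LR] B. Leroux and L. Rademacher, *Algebraic k-sets and generally neighborly embeddings*, arXiv:1912.03875.

[Ma] J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.

[Os] P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965), 619–622.

[Va] V. A. Vassiliev, *On r-neighborly submanifolds in $\mathbb R^N$*, Topol. Methods Nonlinear Anal. 11 (1998); arXiv:1407.7240.
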